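\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{C_0^{\mathrm{lip}}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Censored L\'evy processes]{Censored processes generated by arbitrary
symmetric L\'evy measures and their approach to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be a symmetric L\'evy measure on $\R^d$ and $X$ the pure jump L\'evy
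process it generates. Suppressing the jumps that leave an open set $D$ gives a
reflecting process on $\bar D$ and a censored process on $D$. We prove, with no
further assumption on $\nu$, that a subset of a $C^{1,1}$ boundary is polar for the
reflecting process if and only if it is polar for $X$. Thus the censored process can
reach the boundary in finite time exactly when $X$ can hit it. A $C^{1,\gamma}$
boundary suffices when the small jumps have a finite moment of order $1+\gamma$, and
this exponent is sharp for the statement on polar sets. The results carry over to
lower bounded semi-Dirichlet forms built from nonsymmetric kernels whose symmetric
part is comparable to a L\'evy density. We also construct an extension operator for
functions of finite nonlocal $p$-energy on a half-space, whose norm is bounded by an
absolute constant for all $\nu$, $p$ and $d$. The construction applies to Lipschitz
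domains under a cone condition on $\nu$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\nu$ be a measure on $\R^d\setminus\{0\}$ which is invariant under $h\mapsto-h$
and satisfies $\int(1\wedge|h|^2)\,\nu(dh)<\infty$. Let $X=(X_t,\PP)$ be the L\'evy
process starting at the origin with exponent
\[
\psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(dh).
\]
This paper determines when the process obtained from $X$ by forbidding the jumps out
of an open set $D$ can reach $\partial D$ in finite time. For smooth $D$, the answer
needs no hypothesis on $\nu$.

We use the notation of Fukushima and Uemura \cite{FU}. For an open set $D$, put
\begin{equation}\label{form}
\E_D(u,u)=\frac12\int_D\int 1_D(x+h)\bigl(u(x+h)-u(x)\bigr)^2\,\nu(dh)\,dx
\end{equation}
and $\E_{D,1}(u,u)=\E_D(u,u)+\|u\|^2_{L^2(D)}$. Let $\F_D^r$ consist of the
$u\in L^2(D)$ for which \eqref{form} is finite. Write $\Lip(G)$ for the Lipschitz
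functions with compact support in $G$, and let $\F_{\bar D}$ and $\F_D^0$ be the
$\E_{D,1}$-closures of $\Lip(\R^d)|_D$ and $\Lip(D)$. The pair $(\E_D,\F_{\bar D})$
is a regular Dirichlet form on $L^2(\bar D;1_D\,dx)$. Its Hunt process $X^{\bar D}$
is the \emph{reflecting process}. The part $X^{D,0}=(X_t^{D,0},P_x,\zeta^0)$ of
$X^{\bar D}$ on $D$ is the \emph{censored process}, and its form is $(\E_D,\F_D^0)$.
For $D=\R^d$ we drop the subscript $D$, and $\E$ is then the form of $X$. If $u$ has
compact support in $D$, then
\[
\E_D(u,u)=\E(u,u)-\int_Du(x)^2\,\nu(D^c-x)\,dx .
\]
So inside $D$ the censored process moves as $X$ does, with the jumps into $D^c$
deleted. We say that it \emph{approaches the boundary} if
\begin{equation}\label{approach}
\int_DP_x\bigl(\zeta^0<\infty,\ X^{D,0}_{\zeta^0-}\in\partial D\bigr)\,dx>0 .
\end{equation}

The capacity of a compact set $K\subset\bar D$ is
\[
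\Cp_D(K)=\inf\{\E_{D,1}(u,u):u\in\Lip(\R^d),\ u\ge1\text{ on }K\};
\]
see \cite[Lemma 2.2.7]{FOT}. We call a Borel set \emph{polar} for $X^{\bar D}$
(resp., for $X$) if $\Cp_D$ (resp., $\Cp$) vanishes on its compact subsets.
Equivalently, the set is not hit from almost every starting point
\cite[Theorem 4.2.1]{FOT}. Clearly $\Cp_D\le\Cp$. The difficulty is the converse:
$X$ may reach $\partial D$ while crossing it infinitely often, and the censored
process cannot follow such a path.

Bogdan, Burdzy and Chen \cite{BBC} proved the converse for the rotation invariant
$\alpha$-stable process when $D$ is a $d$-set, using the trace theorem of Jonsson and
Wallin \cite{JW}. In particular, the censored stable process approaches the boundary
of a bounded Lipschitz domain if and only if $\alpha>1$. Fukushima and Uemura
\cite[Section 6]{FU} constructed censored processes from nonsymmetric kernels, and
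gave sufficient conditions for and against \eqref{approach} by comparison with two
stable processes. Wagner \cite{W} extended the theorem of \cite{BBC} to kernels
comparable to a radial function with weak scaling properties. On the half-line,
Caballero, Chaumont and Rivero \cite{CCR} study the same question for general L\'evy
processes, under the name of resurrection, and give conditions for absorption and for
nonabsorption in various classes. To our knowledge, no criterion covering all
symmetric L\'evy measures was known, even on the half-line.

The arguments of \cite{BBC,FU,W} rest on the theory of Besov type spaces. A general
$\nu$ may be atomic, may have arbitrarily long gaps between its scales, and may
prefer different directions at different scales. Its energy space need not be of
Besov type, and functions of finite energy need not extend even from a disc
(Remark \ref{disc}).

Our main result, Theorem \ref{main}, asserts that nevertheless
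\begin{equation}\label{equiv}
\Cp_D(K)=0\iff\Cp(K)=0\qquad\text{for every compact }K\subset\partial D,
\end{equation}
for every $\nu$ and every $C^{1,1}$ open set $D$. The same holds for $C^{1,\gamma}$
open sets if $\int(1\wedge|h|^{1+\gamma})\,\nu(dh)<\infty$. We prove this in Section
\ref{s3}, after collecting three estimates in Section \ref{s2}. The proof carries a
measure of finite energy from the boundary into $D$ along random paths, in the spirit
of the flow criterion of T. Lyons \cite{L}. It depends on two observations. First, at
almost every point for such a measure, the normal component of $X$ must cover
distance at least of order $t$ in time $t$. Tangential displacements are at most of
order $\sqrt t$, so curvature does no harm. Second, translations commute. The
positions reached at two consecutive time scales can therefore be joined by two sides
of a parallelogram that stay inside $D$. No Poincar\'e inequality or heat kernel bound
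is needed.

Section \ref{s4} gives a quantitative counterpart. If $D$ is a half-space, then
\begin{equation}\label{universal}
\E_D(u,u)\le\inf\{\E(v,v):v\in L^2(\R^d),\ v=u\text{ on }D\}\le10^6\,\E_D(u,u)
\end{equation}
for every $\nu$, every $d$ and every $u\in\F_D^r$. Theorem \ref{ext} proves this for
all $p$-energies, $1<p<\infty$. It also covers domains above Lipschitz graphs under a
cone condition, which every rotation invariant $\nu$ satisfies. Earlier extension
theorems concern fractional Sobolev spaces \cite{JW,Z} or radial kernels with
monotonicity, doubling or scaling properties \cite{Fo,R,W}. We follow the classical
scheme of Whitney and Stein \cite[Chapter VI]{S}, but replace the local averages by
averages along a random walk whose steps are drawn from $\nu$.

In Section \ref{s5} we deduce that, for these domains, \eqref{approach} holds if and
only if $\partial D$ is nonpolar for $X$, and if and only if $\F_D^0\ne\F_D^r$. On
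the half-line the criterion is
\[
\int_{\R}\frac{d\xi}{1+\psi(\xi)}<\infty ,
\]
the classical test for $X$ to hit points \cite{K}. We then pass to the nonsymmetric
kernels of \cite{FU}. Their antisymmetric part is of lower order, and some such
restriction is necessary: a censored decreasing stable subordinator reaches the origin
\cite{DTX}, although points are polar for the subordinator. In Section \ref{s6} we
treat anisotropic stable and stable-like processes, and show that \eqref{equiv} fails
in some $C^{1,\gamma}$ domain for each $\gamma<1$.

\section{Estimates for symmetric L\'evy processes}\label{s2}

For $n\in\R^d$ and $r>0$, set
\[
\Psi_n(r)=\int\Bigl(1\wedge\frac{|n\cdot h|}{r}\Bigr)^2\nu(dh).
\]
This function is continuous in $(n,r)$ and decreases to $0$ as $r\to\infty$. It
satisfies
\begin{equation}\label{Psi}
\Psi_n(ar)\ge a^{-2}\Psi_n(r)\quad(a\ge1),\qquad
\bigl|\Psi_n(r)^{1/2}-\Psi_{\tilde n}(r)^{1/2}\bigr|\le\Psi_{n-\tilde n}(r)^{1/2}.
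\end{equation}
Separating the jumps larger than $r$ and applying Doob's inequality to the rest gives
the bounds of Pruitt \cite{P},
\begin{equation}\label{max}
\PP\Bigl(\sup_{s\le t}|n\cdot X_s|\ge r\Bigr)\le t\Psi_n(r),\qquad
\PP\Bigl(\sup_{s\le t}|X_s|\ge r\Bigr)\le t\int\Bigl(1\wedge\frac{|h|}r\Bigr)^2\nu(dh).
\end{equation}

\begin{lemma}\label{climb}
There is an absolute constant $c_0>0$ with the following property. If $0<a\le b$,
$t\Psi_n(a)\le1/4$ and $t\Psi_n(b)\ge4^{-4}$, then
\[
\PP\Bigl(\inf_{s\le t}n\cdot X_s\ge-a,\ \ n\cdot X_t\ge b\Bigr)\ge c_0 .
\]
\end{lemma}

\begin{proof}
Put $Y=n\cdot X$, $k=56\cdot4^4$ and $s=t/k$. For real $y$ we have
$1-\cos\xi y\le2(1\wedge y^2)$ when $0\le\xi\le1$, and
$\int_0^1(1-\cos\xi y)\,d\xi\ge\frac17(1\wedge y^2)$. In particular
$s\psi(\xi n/b)\le2s\Psi_n(b)\le1/2$ for $0\le\xi\le1$. Hence
\[
2\,\EE\bigl[1\wedge(Y_s/b)^2\bigr]\ge\int_0^1\bigl(1-e^{-s\psi(\xi n/b)}\bigr)d\xi
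\ge\frac s2\int_0^1\psi(\xi n/b)\,d\xi\ge\frac{s\Psi_n(b)}{14}\ge\frac4{k^2}.
\]
It follows that $\PP(|Y_s|\ge b/k)\ge k^{-2}$. By symmetry and independence of
increments, $\PP(Y_t\ge b)\ge(2k^2)^{-k}$. By \eqref{max},
$\PP(\inf_{[0,t]}Y\ge-a)\ge3/4$.

If the infimum is taken over a finite time grid containing $t$, both events are
increasing in the independent increments of $Y$. They are then positively correlated
by Harris' inequality \cite{H}. Refining the grid gives the claim with
$c_0=\frac34(2k^2)^{-k}$.
\end{proof}

Let $R_t$ be the closure of $\{X_s:0\le s\le t\}$. The next lemma is a localized
version of a standard inequality for symmetric semigroups.

\begin{lemma}\label{cost}
Let $U$ be open, $u\in\Lip(\R^d)$ and
\[
H_{U,t}(x)=\EE\bigl[\,|u(x+X_t)-u(x)|\,;\ x+R_t\subset U\bigr].
\]
Then $\|H_{U,t}\|_2^2\le2t\,\E_U(u,u)$.
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to prove
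\begin{equation}\label{sq}
\int_U\EE\bigl[(u(x+X_t)-u(x))^2;\ x+R_t\subset U\bigr]dx\le2t\,\E_U(u,u).
\end{equation}
Suppose first that $\nu$ is finite. Let $Y^x$ start at $x\in U$ and perform each jump
of $X$ unless that jump would take it out of $U$. This is a conservative symmetric
Markov chain with form $\E_U$. Denoting its semigroup by $T_t$, we get from the
spectral theorem
\[
\int_U\EE\bigl[(u(Y_t^x)-u(x))^2\bigr]dx=2(u-T_tu,u)_{L^2(U)}\le2t\,\E_U(u,u).
\]
Since $Y_t^x=x+X_t$ when $x+R_t\subset U$, this proves \eqref{sq}.

For general $\nu$, delete the jumps of size at most $\varepsilon$. Along a sequence
$\varepsilon\to0$, the resulting processes converge to $X$ uniformly on $[0,t]$
almost surely. Since $R_t$ is compact and $U$ is open, Fatou's lemma gives
\eqref{sq}.
\end{proof}

We recall that a compact set $K$ has $\Cp(K)>0$ if and only if it carries a
probability measure $\mu$ of \emph{finite energy}, that is,
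\begin{equation}\label{energy}
\int\frac{|\widehat\mu(\xi)|^2}{1+\psi(\xi)}\,d\xi<\infty .
\end{equation}
This follows from \cite[Section 2.2]{FOT} and Plancherel's theorem. From now on, $p_t$
denotes the law of $X_t$, which may be singular, and $t_j=4^{-j}$.

\begin{lemma}\label{smooth}
If $\mu$ has finite energy, then $\mu*p_{t_j}$ has a density $f_j\in L^2(\R^d)$ and
\begin{equation}\label{fj}
\sum_{j\ge0}t_j\|f_j\|_2^2<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\mu*p_t$ is $\widehat\mu\,e^{-t\psi}$, and
$\sum_{j\ge0}t_je^{-2t_j\psi}\le C/(1+\psi)$.
\end{proof}

\section{Polar subsets of the boundary}\label{s3}

We write $x=(x',x_d)$. An open set $D$ is $C^{1,\gamma}$ (resp., Lipschitz)
\emph{near} $z\in\partial D$ if, in some orthonormal coordinates and for some open
$O\ni z$,
\begin{equation}\label{chart}
D\cap O=\{x\in O:\delta(x)>0\},\qquad\delta(x)=x_d-\phi(x'),
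\end{equation}
where $\nabla\phi$ is $\gamma$-H\"older continuous (resp., $\phi$ is Lipschitz) on
$\R^{d-1}$. For $d=1$, we regard $\R^{d-1}$ as a single cube of measure one.

\begin{theorem}\label{main}
Let $0<\gamma\le1$ and assume
\begin{equation}\label{moment}
\int(1\wedge|h|^{1+\gamma})\,\nu(dh)<\infty ,
\end{equation}
which is no restriction when $\gamma=1$. Let $D$ be open, and let
$K\subset\partial D$ be a compact set near each point of which $D$ is $C^{1,\gamma}$.
Then $\Cp_D(K)=0$ if and only if $\Cp(K)=0$.
\end{theorem}

In the rest of this section we suppose $\Cp(K)>0$ and prove $\Cp_D(K)>0$.

We begin with some reductions. By subadditivity of $\Cp$, we may assume that $K$ lies
in a single chart $O$. After a dilation of $\R^d$, applied to $\nu$ as well, the
H\"older constant of $\nabla\phi$ is at most $1/4$. With $n(x)=\nabla\delta(x)$, we
then have
\begin{equation}\label{taylor}
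|n(x)-n(y)|\le\tfrac14|x'-y'|^\gamma,\qquad
|\delta(x+y)-\delta(x)-n(x)\cdot y|\le\tfrac14|y|^{1+\gamma}.
\end{equation}

Fix an integer $m\ge3$ with $4^{-m}\le c_0$. Restricting $\nu$ to a small ball about
the origin changes $\psi$ by a bounded function. This preserves $\Cp(K)>0$ and can
only decrease $\Cp_D(K)$. So we may assume
\begin{equation}\label{M}
M:=\int|h|^{1+\gamma}\,\nu(dh)\le\frac{4^{-m}}{144}.
\end{equation}
Put $\ell_j=t_j^{1/(1+\gamma)}$. As $(1\wedge s)^2\le s^{1+\gamma}$ for $s\ge0$,
\eqref{max} gives
\begin{equation}\label{tang}
\PP\Bigl(\sup_{s\le t_j}|X_s|\ge\ell_j\Bigr)\le M .
\end{equation}
Finally, fix a probability measure $\mu$ of finite energy on $K$.

\begin{lemma}\label{fast}
For $\mu$-a.e.\ $z$, we have $\Psi_{n(z)}(t_j)\ge1/(4t_j)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $\mathcal Q_j$ be the family of half-open dyadic cubes of $\R^{d-1}$ whose side
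lies in $[\ell_j,2\ell_j)$. Let $\mu_Q$ be the restriction of $\mu$ to
$\{z:z'\in Q\}$, and $\mu[Q]$ its mass. Call $Q\in\mathcal Q_j$ \emph{$j$-slow} if
some $z_0\in K$ with $z_0'\in Q$ has $\Psi_{n(z_0)}(t_j)<1/(4t_j)$.

Take such a cube. By \eqref{max} and \eqref{tang}, the event
\[
\{|n(z_0)\cdot X_{t_j}|<t_j,\ \ |X_{t_j}|<\ell_j\}
\]
has probability at least $1/2$. On this event, \eqref{taylor} shows that every
$z\in K$ with $z'\in Q$ satisfies
\[
|\delta(z+X_{t_j})|\le t_j+|n(z)-n(z_0)|\,\ell_j+\tfrac14t_j\le2d\,t_j .
\]
So $z+X_{t_j}$ lies in $Q^*=\{x:x'\in3Q,\ |\delta(x)|\le2d\,t_j\}$, a set of volume
$C_dt_j|Q|$. By the Schwarz inequality,
\[
\tfrac14\mu[Q]^2\le\bigl((\mu_Q*p_{t_j})(Q^*)\bigr)^2
\le C_dt_j|Q|\,\|\mu_Q*p_{t_j}\|_2^2 .
\]
The functions $\mu_Q*p_{t_j}$, $Q\in\mathcal Q_j$, are nonnegative and add up to
$f_j$. The sum of their squared norms is therefore at most $\|f_j\|_2^2$. Let
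$Q_j(z)\in\mathcal Q_j$ be the cube containing $z'$. Then \eqref{fj} yields
\begin{equation}\label{slow}
\int\sum_{j\ge0}1_{\{Q_j(z)\text{ is $j$-slow}\}}
\frac{\mu[Q_j(z)]}{|Q_j(z)|}\,\mu(dz)
=\sum_{j\ge0}\ \sum_{Q\ j\text{-slow}}\frac{\mu[Q]^2}{|Q|}<\infty .
\end{equation}

On the other hand, $\inf_j\mu[Q_j(z)]/|Q_j(z)|>0$ for $\mu$-a.e.\ $z$. Indeed, the
points of $K$ at which the infimum is below $\varepsilon$ lie over a disjoint family
of maximal dyadic cubes of side at most $1$ with $\mu[Q]<\varepsilon|Q|$. These cubes
lie in a fixed bounded set, so those points have $\mu$-measure at most $C\varepsilon$.
Now \eqref{slow} implies that, for $\mu$-a.e.\ $z$, the cube $Q_j(z)$ is $j$-slow for
only finitely many $j$.
\end{proof}

By the lemma, there are $j_0$ and a Borel set $K_0\subset K$ with $\mu(K_0)>0$ such
that $\Psi_{n(z)}(t_j)\ge1/(4t_j)$ for all $z\in K_0$ and $j\ge j_0$. We replace
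$\mu$ by its normalized restriction to $K_0$. Property \eqref{fj} persists, since
each $f_j$ increases by at most a constant factor.

For $z\in K_0$ and $j\ge j_0$, let $r_j=r_j(z)$ be the largest solution of
\[
\Psi_{n(z)}(r_j)=\frac1{4t_j}.
\]
It is a Borel function of $z$. By the choice of $K_0$ and by \eqref{Psi},
\begin{equation}\label{rj}
r_j\ge t_j,\qquad r_j\ge2r_{j+1}.
\end{equation}
There is in general no upper bound for $r_j/r_{j+1}$.

Choose $j_1\ge j_0+m$ with $2\ell_{j_1}<\dist(K,O^c)$. For $j\ge j_1$, let $A_j(z)$
be the event that
\begin{equation}\label{event}
\begin{gathered}
|X_s|\le\ell_j\quad\text{and}\quad-r_j\le n(z)\cdot X_s\le r_{j-m}
\qquad\text{for all }s\le t_j,\\
\text{and}\qquad n(z)\cdot X_{t_j}\ge r_{j-3}.
\end{gathered}
\end{equation}
We also introduce the sets
\[
U_j=\bigl\{x\in D\cap O:\ 2^{-m-4}<\bigl(t_j\Psi_{n(x)}(\delta(x))\bigr)^{1/2}<1\bigr\}.
\]
They are open and do not depend on $z$. Each point belongs to at most $m+4$ of them,
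so
\begin{equation}\label{overlap}
\sum_{j\ge j_1}\E_{U_j}(u,u)\le(m+4)\,\E_D(u,u).
\end{equation}

\begin{lemma}\label{region}
Let $z\in K_0$ and $j\ge j_1$.
\begin{enumerate}
\item[(i)] $\PP(A_j(z))\ge c_0/2$.
\item[(ii)] If $|y|\le2\ell_j$ and $3r_j\le n(z)\cdot y\le2r_{j-m}$, then
$z+y\in U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{climb} applies with $a=r_j$, $b=r_{j-3}$ and $t=t_j$. It shows that
the two lower bounds in \eqref{event} hold together with probability at least $c_0$.
By \eqref{max} and \eqref{tang}, one of the upper bounds fails with probability at
most $4^{-m-1}+M\le c_0/2$.

(ii) Put $x=z+y$, so that $x\in O$. By \eqref{taylor},
$|\delta(x)-n(z)\cdot y|\le t_j$. Hence, by \eqref{rj},
\[
t_j\le r_j\le\delta(x)\le3r_{j-m}.
\]
In particular $x\in D$. The first inequality in \eqref{Psi} and the monotonicity of
$\Psi_{n(z)}$ give
\[
\frac{2^{-m}}6\le\bigl(t_j\Psi_{n(z)}(\delta(x))\bigr)^{1/2}\le\frac12 .
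\]
Moreover $|n(x)-n(z)|\le\ell_j^\gamma$ and $\delta(x)\ge\ell_j^{1+\gamma}$, so that
\[
t_j\Psi_{n(x)-n(z)}(\delta(x))\le
t_jM\Bigl(\frac{|n(x)-n(z)|}{\delta(x)}\Bigr)^{1+\gamma}\le M .
\]
By \eqref{M} and the second inequality in \eqref{Psi}, the number
$(t_j\Psi_{n(x)}(\delta(x)))^{1/2}$ lies in $[2^{-m}/12,\,7/12]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in\Lip(\R^d)$. For $z\in K_0$ and $j\ge j_1$, set
\[
u_j(z)=\EE\bigl[u(z+X_{t_j})\mid A_j(z)\bigr].
\]
Since $|X_{t_j}|\le\ell_j$ on $A_j(z)$, the functions $u_j$ converge to $u$ uniformly
on $K_0$.

Let $X'$ be an independent copy of $X$, and let $A'_{j+1}(z)$ be the event
$A_{j+1}(z)$ for $X'$. Then $u_j(z)-u_{j+1}(z)$ is the conditional expectation, given
$A_j(z)\cap A'_{j+1}(z)$, of
\begin{equation}\label{square}
\bigl[u(z+X_{t_j})-u(z+X_{t_j}+X'_{t_{j+1}})\bigr]
+\bigl[u(z+X'_{t_{j+1}}+X_{t_j})-u(z+X'_{t_{j+1}})\bigr].
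\end{equation}
On this event, consider the two paths
\[
y=X_{t_j}+X'_s\quad(s\le t_{j+1}),\qquad y=X'_{t_{j+1}}+X_s\quad(s\le t_j).
\]
Along both we have $|y|\le2\ell_j$ and $n(z)\cdot y\le2r_{j-m}$. By \eqref{rj}, we
have $n(z)\cdot y\ge r_{j-3}-r_{j+1}\ge3r_j$ along the first, and
$n(z)\cdot y\ge r_{j-2}-r_j\ge3r_j$ along the second. Lemma \ref{region}(ii) shows
that the closures of both paths, translated by $z$, lie in $U_j$.

We now use Lemma \ref{region}(i), and keep from the conditioning only the fact that
the relevant path stays in $U_j$. With the functions of Lemma \ref{cost},
\eqref{square} gives
\[
|u_j(z)-u_{j+1}(z)|\le\frac4{c_0^2}
\Bigl(\EE\,H_{U_j,t_{j+1}}(z+X_{t_j})+\EE\,H_{U_j,t_j}(z+X'_{t_{j+1}})\Bigr).
\]
The right-hand side no longer involves $n(z)$ or $r_j(z)$. Integrating against $\mu$
and applying Lemma \ref{cost}, we get
\begin{align*}
\int|u_j-u_{j+1}|\,d\mu
&\le\frac4{c_0^2}\int\bigl(f_jH_{U_j,t_{j+1}}+f_{j+1}H_{U_j,t_j}\bigr)dx\\
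&\le\frac4{c_0^2}\bigl(\|f_j\|_2+\|f_{j+1}\|_2\bigr)\bigl(2t_j\,\E_{U_j}(u,u)\bigr)^{1/2}.
\end{align*}
By the Schwarz inequality, \eqref{fj} and \eqref{overlap}, the sum over $j\ge j_1$ is
at most $C\E_D(u,u)^{1/2}$.

Finally, $z+X_{t_{j_1}}\in D$ on $A_{j_1}(z)$, so
$\int|u_{j_1}|\,d\mu\le2c_0^{-1}\|f_{j_1}\|_2\|u\|_{L^2(D)}$. Altogether,
\[
\Bigl|\int u\,d\mu\Bigr|\le C\,\E_{D,1}(u,u)^{1/2},
\]
with $C$ independent of $u$. Therefore $\Cp_D(K)\ge C^{-2}>0$.
\end{proof}

\section{Extension operators on domains above Lipschitz graphs}\label{s4}

Throughout this section $1<p<\infty$, and $\nu$ is a symmetric measure on
$\R^d\setminus\{0\}$ with $\int(1\wedge|h|^p)\,\nu(dh)<\infty$. For an open set $U$,
we write
\[
[u]_U^p=\int_U\int1_U(x+h)\,|u(x+h)-u(x)|^p\,\nu(dh)\,dx .
\]
Let $D=\{\delta>0\}$, where $\delta(x)=x_d-\phi(x')$ and $\phi$ has Lipschitz
constant at most $L\ge0$. Put
\[
N(h)=|h_d|+L|h'|,\qquad\Gamma=\{h:h_d\ge2L|h'|\},\qquad
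\Phi(r)=\int\Bigl(1\wedge\frac{N(h)}r\Bigr)^p\nu(dh).
\]
For every $x$ we then have
\begin{equation}\label{height}
|\delta(x+h)-\delta(x)|\le N(h)\quad(h\in\R^d),\qquad
\delta(x+h)-\delta(x)\ge\tfrac13N(h)\quad(h\in\Gamma).
\end{equation}
We assume that, for some $\kappa\in(0,1]$,
\begin{equation}\label{cone}
\int_\Gamma\Bigl(1\wedge\frac{N(h)}r\Bigr)^p\nu(dh)\ge\kappa\,\Phi(r)
\qquad\text{for all }r>0 .
\end{equation}
For a half-space, where $L=0$, this holds with $\kappa=1/2$ for every $\nu$, by
symmetry. For a rotation invariant $\nu$ it holds for every $L$, with
$\kappa=\kappa(d,L,p)$.

\begin{theorem}\label{ext}
Assume \eqref{cone}. There is a positivity preserving linear operator
$T:L^p(D)\to L^p(\R^d)$ such that $Tu=u$ on $D$ and
\begin{equation}\label{extbound}
\|Tu\|_{L^p(\R^d)}\le2\|u\|_{L^p(D)},\qquad
[Tu]_{\R^d}\le700\,\kappa^{-1/p}\,[u]_D .
\end{equation}
\end{theorem}

If $\Phi\equiv0$, then $\nu$-a.e.\ jump preserves $\delta$, and extension by zero
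will do. So assume $\Phi>0$. It is enough to construct, for each $r_0>0$, a
positivity preserving linear operator that satisfies \eqref{extbound} and $Tu=u$ on
$\{\delta\ge r_0\}$. A limit in the weak operator topology along a sequence
$r_0\to0$ then proves the theorem, since $[\,\cdot\,]_{\R^d}$ is weakly lower
semicontinuous on $L^p$.

Fix $r_0$, and choose $r_j$ with $\Phi(r_j)=2^{-pj}\Phi(r_0)$. In this section the
scales increase with $j$: from $\Phi(ar)\ge a^{-p}\Phi(r)$ for $a\ge1$ we get
$r_{j+1}\ge2r_j$. For $j\ge0$ put
\[
\rho=\delta-2r_0,\qquad D_j=\{\rho>-2r_j\},\qquad
\theta_j=\bigl((2+\rho/r_j)\wedge1\bigr)^+,\qquad\varphi_j=\theta_j-\theta_{j-1},
\]
with $\theta_{-1}=0$. The $\varphi_j$ form a partition of unity, and $\varphi_j$
vanishes off $D_j$. For $j\ge1$ it also vanishes on $\{\rho\ge-r_{j-1}\}$. With
$w_j(h)=1\wedge(N(h)/r_j)$, we have $|\theta_j(x+h)-\theta_j(x)|\le w_j(h)$.

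Next we define a random walk. For $j\ge1$, choose $\varepsilon_j>0$ so small that
$\Gamma_j=\Gamma\cap\{N>\varepsilon_j\}$ satisfies
$\int_{\Gamma_j}w_j^p\,d\nu\ge\frac\kappa2\Phi(r_j)$. Let $h_{j,i}$, $j,i\ge1$, be
independent random vectors, where $h_{j,i}$ has the law
\[
Z_j^{-1}\,1_{\Gamma_j}w_j^{p-1}\,\nu,\qquad Z_j=\int_{\Gamma_j}w_j^{p-1}\,d\nu<\infty .
\]
Write $w_{j,i}=w_j(h_{j,i})$. Let $\tau_j$ be the first $i$ with
$w_{j,1}+\dots+w_{j,i}\ge12$; it is a bounded random variable. Set
\[
S_0=0,\qquad S_{j,i}=S_{j-1}+h_{j,1}+\dots+h_{j,i}\quad(0\le i\le\tau_j),\qquad
S_j=S_{j,\tau_j}.
\]
By \eqref{height}, $\rho(x+S_{j,i})$ is nondecreasing in $i$ for every $x$, and
\begin{equation}\label{gain}
\rho(x+S_j)\ge\rho(x+S_{j-1})+4r_j,\qquad\sum_{i=1}^{\tau_j}w_{j,i}\le13 .
\end{equation}
In particular, if $x\in D_j$, then $x+S_j$ and all the points $x+S_{j+1,i}$ lie in
$D$.

Take a Borel version of $u\in L^p(D)$, extended by zero, and define
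\[
v_j(x)=\EE\,u(x+S_j),\qquad Tu=\sum_{j\ge0}\varphi_jv_j .
\]
On $\{\delta\ge r_0\}$ we have $\varphi_0=1$, so $Tu=u$ there. To estimate $Tu$ we
need two lemmas. They use the notation
\begin{gather*}
\iota_j(s)=\max\bigl(\{j\}\cup\{i:r_i\le s\}\bigr),\qquad
\omega_j(y)=1_{D_j}(y)\,2^{\,j-\iota_j(\rho(y))},\\
G_h(z)=1_D(z)1_D(z+h)|u(z+h)-u(z)|^p,\qquad g(z)=\int G_h(z)\,\nu(dh).
\end{gather*}
Note that $\int g\,dz=[u]_D^p$.

\begin{lemma}\label{count}
For every $z\in\R^d$ and every realization of the walk,
\[
\sum_{j\ge0}\varphi_j(z-S_j)\le2,\qquad
\sum_{j\ge0}\ \max_{0\le i\le\tau_{j+1}}\omega_j(z-S_{j+1,i})\le3 .
\]
\end{lemma}

\begin{proof}
Put $a_j=\rho(z-S_j)$. By \eqref{height}, as in \eqref{gain}, we have
$a_{j+1}\le a_j-4r_{j+1}$ and $a_{j+1}\le\rho(z-S_{j+1,i})\le a_j$.

If $j\ge1$ and $\varphi_j(z-S_j)>0$, then $a_j<0$. Hence $a_l<-4r_l$ and
$\varphi_l(z-S_l)=0$ for all $l>j$. This gives the first bound.

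Let $J$ be the largest index with $a_J>-2r_J$; if there is none, the second sum is
zero. The terms with $j>J$ vanish. For $j\le J-2$ we have
$a_{j+1}\ge a_{J-1}\ge a_J+4r_J>r_J$, so the $j$th term is at most $2^{j-J}$. Each of
the two remaining terms is at most $1$.
\end{proof}

\begin{lemma}\label{increment}
For $j\ge0$ and a.e.\ $y\in D_j$,
\[
|v_{j+1}(y)-v_j(y)|^p\le\frac{2\cdot13^{p-1}}{\kappa\,\Phi(r_{j+1})}\,
\EE\sum_{i=1}^{\tau_{j+1}}w_{j+1,i}\;g(y+S_{j+1,i-1}).
\]
\end{lemma}

\begin{proof}
Put $l=j+1$ and $y_i=y+S_{l,i}\in D$. By H\"older's inequality and \eqref{gain},
\[
|u(y+S_l)-u(y+S_j)|^p\le13^{p-1}\sum_{i=1}^{\tau_l}w_{l,i}^{1-p}\,G_{h_{l,i}}(y_{i-1}).
\]
The step $h_{l,i}$ is independent of the earlier steps, and these determine $y_{i-1}$
and the event $\{i\le\tau_l\}$. For fixed $z$,
\[
\EE\bigl[w_{l,i}^{1-p}G_{h_{l,i}}(z)\bigr]\le\frac{g(z)}{Z_l},\qquad
\EE[w_{l,i}]\ge\frac{\kappa\,\Phi(r_l)}{2Z_l}.
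\]
So the first expectation is at most $2(\kappa\Phi(r_l))^{-1}\EE[w_{l,i}\,g(z)]$.
Summing over $i$ and using Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By translation invariance and Lemma \ref{count}, every Borel function $F\ge0$
satisfies
\begin{equation}\label{shift}
\int\sum_j\varphi_j(x)\,\EE F(x+S_j)\,dx
=\EE\int F(z)\sum_j\varphi_j(z-S_j)\,dz\le2\int F\,dz .
\end{equation}
With $F=|u|^p$ and Jensen's inequality, this gives the first bound in
\eqref{extbound}.

Write $y=x+h$, and let $\Omega=\{(x,h):\rho(y)\ge\rho(x)\}$. By the symmetry of $\nu$,
\[
[Tu]_{\R^d}^p\le2\iint_\Omega|Tu(y)-Tu(x)|^p\,\nu(dh)\,dx .
\]
On $\Omega$, put $b_j=\theta_j(y)-\theta_j(x)\in[0,w_j(h)]$. Summation by parts gives
$Tu(y)-Tu(x)=I_1+I_2$, where
\[
I_1=\sum_j\varphi_j(x)\bigl(v_j(y)-v_j(x)\bigr),\qquad
I_2=\sum_jb_j\bigl(v_j(y)-v_{j+1}(y)\bigr).
\]
If $\varphi_j(x)>0$, then $x,y\in D_j$. Hence
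$|I_1|^p\le\sum_j\varphi_j(x)\,\EE G_h(x+S_j)$, and \eqref{shift} yields
\begin{equation}\label{I1}
\iint_\Omega|I_1|^p\,\nu(dh)\,dx\le2[u]_D^p .
\end{equation}

We turn to $I_2$. If $b_j\ne0$, then $y\in D_j$ and $\rho(x)<-r_j$. Thus $j\le k$,
where $k=k(x)$ is the largest index with $\rho(x)<-r_k$. By H\"older's inequality with
the weights $2^{j-k}$,
\begin{equation}\label{holder}
|I_2|^p\le2^{p-1}\sum_{j\le k}2^{(p-1)(k-j)}\,b_j^p\,|v_{j+1}(y)-v_j(y)|^p .
\end{equation}
When $b_j\ne0$, we have $N(h)\ge\rho(y)-\rho(x)$, and therefore
\[
\iota_j(N(h))\ge\iota_j(\rho(y)),\qquad k\le\iota_j(N(h))+1 .
\]
The second inequality is trivial for $k\le j+1$. For $k\ge j+2$ it follows from
$N(h)>r_k-2r_j\ge r_{k-1}$. Also, the integral of $w_j^p$ over
$\{h:\iota_j(N(h))=i\}$ is at most $\Phi(r_i)=2^{-p(i-j)}\Phi(r_j)$. Consequently, for
fixed $y$ and $j$, with $x=y-h$,
\begin{align*}
\int_{\{b_j>0\}}2^{(p-1)(k-j)}\,b_j^p\,\nu(dh)
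&\le1_{D_j}(y)\sum_{i\ge\iota_j(\rho(y))}2^{(p-1)(i+1-j)}\,2^{-p(i-j)}\,\Phi(r_j)\\
&=2^p\,\Phi(r_j)\,\omega_j(y).
\end{align*}
We insert this into the integral of \eqref{holder}. Then we apply Lemma
\ref{increment}, translate the variable $y$, and use \eqref{gain} and Lemma
\ref{count}:
\begin{align*}
\iint_\Omega|I_2|^p\,\nu(dh)\,dx
&\le2^{2p-1}\sum_j\Phi(r_j)\int\omega_j\,|v_{j+1}-v_j|^p\,dy\\
&\le\frac{8^p\,13^{p-1}}{\kappa}\int g(z)\,
\EE\sum_j\sum_{i=1}^{\tau_{j+1}}w_{j+1,i}\;\omega_j(z-S_{j+1,i-1})\,dz\\
&\le\frac{3\cdot104^p}{\kappa}\,[u]_D^p .
\end{align*}
Together with \eqref{I1}, this gives
\[
[Tu]_{\R^d}\le2^{1/p}\bigl(2^{1/p}+104(3/\kappa)^{1/p}\bigr)[u]_D
\le700\,\kappa^{-1/p}[u]_D .\qedhere
\]
\end{proof}

From now on $p=2$ again. The choice $\kappa=1/2$ gives \eqref{universal}. In
particular, if two exponents satisfy $\widetilde\psi\le\psi$, then their forms on a
half-space satisfy $\widetilde\E_D\le10^6\E_D$, even when the two L\'evy measures are
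mutually singular.

We shall use the following elementary localization. Multiplication by a bounded
Lipschitz function is bounded on $\F_D^r$. If $D\cap O=D'\cap O$, then $\E_{D,1}$ and
$\E_{D',1}$ are comparable on functions supported in a fixed compact subset of $O$,
because long jumps have finite total rate.

\begin{cor}\label{lip}
Let $D$ be an open set given in $O$ by \eqref{chart}, with $\phi$ Lipschitz. Assume
\eqref{cone} in these coordinates, with $p=2$. Then a compact set
$K\subset O\cap\partial D$ has $\Cp_D(K)=0$ if and only if $\Cp(K)=0$.
\end{cor}

\begin{proof}
By localization we may take $D=\{\delta>0\}$. Let $u\in\Lip(\R^d)$ with $u\ge1$ on
$K$, and put $V=D\cap\{2u>1\}$. For small $\varepsilon>0$, the open set
$V-\varepsilon e_d$ contains $K$. On this set the function
$2(Tu)(\cdot+\varepsilon e_d)$ is at least $1$ a.e. It has finite $\E_1$-norm, so it
belongs to the domain of the form of $X$. Hence
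$\Cp(K)\le4\E_1(Tu,Tu)\le C\E_{D,1}(u,u)$.
\end{proof}

\begin{remark}\label{disc}
Theorem \ref{main} cannot be derived from an extension theorem. Let $D$ be the unit
disc in $\R^2$, $\psi(\xi)=|\xi_1|^{3/2}$ and $u=1_{\{x_2>1-\varepsilon\}}$. Then
$\E_D(u,u)=0$ and $\|u\|_{L^2(D)}^2\le C\varepsilon^{3/2}$. By the Sobolev inequality
on horizontal lines, every extension $v$ of $u|_D$ has $\E_1(v,v)\ge c\varepsilon$.
\end{remark}

\section{Associated censored processes and nonsymmetric kernels}\label{s5}

We call an open set $D$ \emph{admissible} for $\nu$ if each $z\in\partial D$ satisfies
one of the following conditions:
\begin{enumerate}
\item[(A.1)] $D$ is $C^{1,\gamma}$ near $z$, for some $\gamma\in(0,1]$ satisfying
\eqref{moment};
\item[(A.2)] $D$ is Lipschitz near $z$, in coordinates in which \eqref{cone} holds
with $p=2$.
\end{enumerate}
Thus every $C^{1,1}$ open set is admissible for every $\nu$, and every Lipschitz open
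set is admissible for every rotation invariant $\nu$. We first identify the domain of
the reflecting process, by the classical method of one-sided mollification.

\begin{lemma}\label{dense}
If $D$ is Lipschitz near each boundary point, then $\F_{\bar D}=\F_D^r$.
\end{lemma}

\begin{proof}
Let $u\in\F_D^r$, and let $\chi\in\Lip(\R^d)$ equal $1$ near $0$. By dominated
convergence, $\chi(\cdot/R)u\to u$ in $\F_D^r$ as $R\to\infty$. Using a partition of
unity and localization, we may assume that $u$ has bounded support and that $D$ is
either $\R^d$ or a domain as in Section \ref{s4}. In both cases $D+\Gamma\subset D$
for a cone $\Gamma$ with nonempty interior.

Extend $u$ by zero. Let $\varrho$ be a smooth probability density with compact
support in $\Gamma$, and put
\[
u_\varepsilon(x)=\int u(x+\varepsilon y)\varrho(y)\,dy,\qquad
G(x,h)=1_D(x)1_D(x+h)\bigl(u(x+h)-u(x)\bigr).
\]
Then $u_\varepsilon\in C_0^\infty(\R^d)$. For $x,x+h\in D$ we have
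\[
u_\varepsilon(x+h)-u_\varepsilon(x)=\int G(x+\varepsilon y,h)\varrho(y)\,dy .
\]
Translations in $x$ are strongly continuous on $L^2(dx)$ and on $L^2(dx\,\nu(dh))$.
Hence $u_\varepsilon\to u$ in $\F_D^r$.
\end{proof}

\begin{theorem}\label{process}
Let $D$ be admissible for $\nu$. A Borel subset of $\partial D$ is polar for
$X^{\bar D}$ if and only if it is polar for $X$. Moreover, the following conditions
are equivalent:
\begin{enumerate}
\item[(a)] $\partial D$ is nonpolar for $X$;
\item[(b)] the censored process approaches the boundary;
\item[(c)] $\Lip(D)$ is not dense in $\F_D^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The boundary is a countable union of compact sets, to each of which Theorem
\ref{main} or Corollary \ref{lip} applies. This proves the first assertion. It also
shows that (a) is equivalent to
\begin{equation}\label{np}
\partial D\text{ is nonpolar for }X^{\bar D}.
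\end{equation}

If \eqref{np} fails, then $\partial D$ is contained in a properly exceptional set
\cite[Theorem 4.1.1]{FOT}. From almost every starting point, neither the path of
$X^{\bar D}$ nor its left limits meet $\partial D$, so (b) fails.

If \eqref{np} holds, then the hitting time $\sigma$ of $\partial D$ is finite with
positive probability for a set of starting points in $D$ of positive measure. On
$\{\sigma<\infty\}$ we have $\zeta^0=\sigma$. The jumping measure of $\E_D$ does not
charge $D\times\partial D$. By the L\'evy system formula \cite[Section 5.3]{FOT},
$X^{\bar D}$ makes no jump from $D$ to $\partial D$. Its left limit at $\sigma$
therefore lies in $\partial D$, which gives (b).

Finally, $\F_D^0$ consists of the elements of $\F_{\bar D}$ whose quasi-continuous
versions vanish q.e.\ on $\partial D$ \cite[Theorem 4.4.3]{FOT}. So
$\F_D^0\ne\F_{\bar D}$ is equivalent to \eqref{np}. By Lemma \ref{dense}, this is
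condition (c).
\end{proof}

\begin{cor}\label{half}
For every symmetric L\'evy measure, the censored process on $\{x_d>0\}$ approaches the
boundary if and only if $\int_\R(1+\psi(re_d))^{-1}dr<\infty$.
\end{cor}

\begin{proof}
The boundary is nonpolar for $X$ exactly when $\{0\}$ is nonpolar for the real L\'evy
process $e_d\cdot X$. Apply the criterion \eqref{energy} to that process.
\end{proof}

Now let $k\ge0$ be a Borel function on $\R^d\times\R^d$ off the diagonal, with
symmetric part $k_s$ and antisymmetric part $k_a$. Assume that, for some
$\vartheta\in(0,1]$ and $C<\infty$ and for all $x$,
\begin{equation}\label{FU}
\begin{gathered}
\int(1\wedge|x-y|^2)k_s(x,y)\,dy+\int_{|x-y|\ge1}|k_a(x,y)|\,dy
+\int_{|x-y|<1}|k_a(x,y)|^{\vartheta}dy\le C,\\
|k_a(x,y)|^{2-\vartheta}\le Ck_s(x,y)\qquad\text{for }0<|x-y|\le1 .
\end{gathered}
\end{equation}
We need the following facts from \cite[Theorems 2.1, 4.2, 6.1 and 6.2(i)]{FU}. For
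every open $D$, the kernel $k$ defines a regular lower bounded semi-Dirichlet form on
$L^2(\bar D;1_D\,dx)$. Its norm is equivalent to that of the reference form
\begin{equation}\label{ref}
\iint_{D\times D}(u(y)-u(x))^2k_s(x,y)\,dx\,dy+\|u\|^2_{L^2(D)} .
\end{equation}
The associated Hunt process makes no jump from $D$ to $\partial D$. A set is avoided
from almost every starting point if and only if it has zero capacity for \eqref{ref},
and it is then contained in a properly exceptional set. The part of this process on
$D$ is the censored process generated by $k$.

\begin{theorem}\label{nonsym}
Assume \eqref{FU}. Let $\nu(dh)=J(h)\,dh$ be a symmetric L\'evy measure, and let $D$
be admissible for $\nu$. Suppose that, for some $c\ge1$,
\[
c^{-1}J(y-x)\le k_s(x,y)\le cJ(y-x),\qquad x,y\in D,\ \ 0<|x-y|\le1 .
\]
Then the domain of the semi-Dirichlet form on $\bar D$ is $\F_D^r$. The censored
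process generated by $k$ approaches the boundary if and only if $\partial D$ is
nonpolar for $X$.
\end{theorem}

\begin{proof}
Jumps longer than $1$ contribute at most $C\|u\|^2_{L^2(D)}$ to either form, so
\eqref{ref} is comparable to $\E_{D,1}$. Lemma \ref{dense} identifies the domain. By
Theorem \ref{process}, $\partial D$ has positive capacity for \eqref{ref} exactly when
it is nonpolar for $X$. The facts just quoted allow us to repeat the proof that
\eqref{np} is equivalent to (b).
\end{proof}

\section{Stable and stable-like processes}\label{s6}

We first apply the results to three familiar families. The third is the stable-like
kernel $k^{(1)}(x,y)=w(x)|x-y|^{-d-\alpha(x)}$ of \cite[Section 5]{FU}, under the
hypotheses made there. These imply \eqref{FU}. They also imply that $\alpha$ is
H\"older continuous with values in a compact subset of $(0,2)$, and that $w$ is
bounded above and away from zero. Part (iii) below is a simple by-product. It closes,
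for smooth domains, the gap between the two conditions of
\cite[Proposition 6.1]{FU}.

\begin{prop}\label{examples}
Let $D$ be a bounded nonempty $C^{1,1}$ open set. The censored process approaches the
boundary
\begin{enumerate}
\item[(i)] for a symmetric $\alpha$-stable process with any nonzero spectral measure,
if and only if $\alpha>1$;
\item[(ii)] for $\psi(\xi)=\sum_i|\xi_i|^{\alpha_i}$ with $0<\alpha_i<2$, if and only
if $\max_i\alpha_i>1$;
\item[(iii)] for the kernel $k^{(1)}$, if and only if $\alpha(z)>1$ for some
$z\in\partial D$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\psi(\xi)\ge c|e\cdot\xi|^\beta$ for a unit vector $e$ and some
$\beta>1$. The Sobolev inequality on lines parallel to $e$ gives
\[
\int_{e^\perp}\sup_s|u(y+se)|^2\,dy\le C\E_1(u,u).
\]
So a compact set whose projection on $e^\perp$ has positive measure is nonpolar for
$X$. This applies to $\partial D$ in (ii) when $\max_i\alpha_i>1$. It applies in (i)
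when $\alpha>1$, because $\psi^{1/\alpha}$ is then a nonzero seminorm. Theorem
\ref{process} gives the approach to the boundary in both cases.

In (iii), H\"older continuity shows that $k_s^{(1)}(x,y)$ is comparable to
$|x-y|^{-d-\alpha(x)}$ on $D\times D$. If $\alpha(z)>1$, then on a small ball $B$
about $z$ it dominates a multiple of a $\beta$-stable kernel with $\beta>1$. A compact
neighbourhood of $z$ in $B\cap\partial D$ is nonpolar for that stable process. By
Theorem \ref{main}, applied to $D\cap B$, it has positive capacity for \eqref{ref}.

For the converse, let $u_\varepsilon=(1-\dist(\cdot,\partial D)/\varepsilon)^+$. Its
support has measure $O(\varepsilon)$. In each remaining case, the integral of
$1\wedge(|h|/\varepsilon)^2$ against the jump kernel is $O(1/\varepsilon)$ on this
support. In (iii) this holds because $\alpha(x)\le1+C\varepsilon^{a}$ there, where
$a>0$ is the H\"older exponent. So the $u_\varepsilon$ have bounded energy and tend to
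$0$ in $L^2(D)$. Suitable convex combinations of them tend to $0$ in energy norm and
equal $1$ on $\partial D$. Hence $\partial D$ has zero capacity.
\end{proof}

We finally show that the exponent $1+\gamma$ in \eqref{moment} cannot be increased. In
particular, $C^{1,1}$ is the weakest regularity in the H\"older scale under which
\eqref{equiv} holds for all $\nu$.

\begin{prop}\label{sharp}
Let $0<\gamma<1$ and $1+\gamma<\alpha<2$. Choose $\beta$ with
$1<\beta<\alpha/(1+\gamma)$, and let $\psi(\xi)=|\xi_1|^\alpha+|\xi_2|^\beta$ on
$\R^2$. There are a $C^{1,\gamma}$ domain $D$ and a compact set $K\subset\partial D$
such that $\Cp(K)>0$ and $\Cp_D(K)=0$.
\end{prop}

\begin{proof}
Put $s_0=1-\alpha(1-1/\beta)\in(0,1)$ and
\[
\eta(s)=\frac1\beta-1+\frac{1-s}{\beta(1+\gamma)} .
\]
Since
$\eta(s_0)=\bigl(1-\frac1\beta\bigr)\bigl(\frac{\alpha}{\beta(1+\gamma)}-1\bigr)>0$,
we can fix $s\in(s_0,1)$ with $\eta(s)>0$. Let $F\subset[0,1]$ be a self-similar
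Cantor set of dimension $s$, with natural measure $\mu_F$, and let $K=F\times\{0\}$.

Define $\phi=0$ on $F$ and
\[
\phi(x)=\Bigl(\frac{(x-a)(b-x)}{b-a}\Bigr)^{1+\gamma}
\]
on each bounded gap $(a,b)$ of $F$. On the two unbounded gaps, put
$\phi=\dist(\cdot,F)^{1+\gamma}$. Then $\phi'$ is $\gamma$-H\"older continuous and
$\phi\ge\frac14\dist(\cdot,F)^{1+\gamma}$. Let $D=\{x_2>\phi(x_1)\}$.

Integrating first in $\xi_2$, we find that the energy \eqref{energy} of
$\mu_F\otimes\delta_0$ is at most
$C\int|\widehat\mu_F(\xi_1)|^2|\xi_1|^{s_0-1}d\xi_1$. This is a multiple of the Riesz
$s_0$-energy of $\mu_F$, which is finite because $s_0<s$. So $\Cp(K)>0$.

For $0<t<1$, the function
\[
u_t(x)=\bigl(1-t^{-1/\alpha}\dist(x_1,F)\bigr)^+\bigl(1-t^{-1/\beta}|x_2|\bigr)^+
\]
equals $1$ on $K$, and $\int(u_t(x+h)-u_t(x))^2\,\nu(dh)\le C/t$ for all $x$. On
$D\cap\operatorname{supp}u_t$ we have $0<x_2\le t^{1/\beta}$ and
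$\dist(x_1,F)\le Ct^{1/(\beta(1+\gamma))}$. The $\varepsilon$-neighbourhood of $F$
has measure at most $C\varepsilon^{1-s}$. Therefore
\[
\E_{D,1}(u_t,u_t)\le\frac Ct\,|D\cap\operatorname{supp}u_t|\le Ct^{\eta(s)}
\longrightarrow0\qquad(t\to0).\qedhere
\]
\end{proof}

In this example the smooth arcs of $\partial D$ are still nonpolar for $X^{\bar D}$.
We do not know whether conditions (a) and (b) of Theorem \ref{process} are equivalent
for every $\nu$ and every Lipschitz open set.

\end{document}
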